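\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,esint}
\date{}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{LemmaA}{Lemma A.1}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\FC{\mathcal FC_b^\infty}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Cov{\mathop{\rm Cov}\nolimits}

\begin{document}

\begin{center}
{\bf\Large The invariant measure of the stochastic porous media equation: fine structure, singularity and non-closability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{5mm}

{\bf Abstract}. We determine the small scale structure of the invariant measure of the porous medium equation with additive noise, in every dimension, for every exponent, and for all trace class covariances of power type. Locally, a typical sample is Gaussian, with variance equal to the reciprocal of its own diffusivity. It follows that the measure is singular to every Gaussian measure and to each of its translates. In dimension $d\ge2$ the pre-Dirichlet form of the Kolmogorov operator has no nonzero closable part, and the Poincar\'e and logarithmic Sobolev inequalities and the sector condition all fail.

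\vskip .1cm
\noindent {\bf 2020 Mathematics Subject Classification}: 60H15, 76S05, 37L40, 28C20, 31C25.

\section{Introduction}

The porous medium equation with additive noise,
\begin{equation}\label{e1.1}
dX_t=\Delta\Psi(X_t)\,dt+\sqrt C\,dW_t,\qquad t\ge0,
\end{equation}
on a bounded open set $D\subset\R^d$ with Dirichlet boundary conditions, is the basic example of a quasilinear stochastic partial differential equation (see \cite{BDR16}). It has a unique invariant measure $\nu$. Da Prato and R\"ockner \cite{DR04}, and in the degenerate case Barbu, Bogachev, Da Prato and R\"ockner \cite{BBDR06}, made this measure the reference measure for an analysis of the Kolmogorov operator. The subject of the present paper is the regularity of $\nu$. We begin with the notation and the hypotheses.

The state space is $H:=H^{-1}(D)$, and $\langle\cdot,\cdot\rangle$ is the duality which extends the inner product of $L^2(D)$. The process $W$ is a cylindrical Brownian motion in $H$, and $C$ is a symmetric nonnegative trace class operator on $H$. For $\phi\in C_c^\infty(D)$ put
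$$
q(\phi):=\E\langle\sqrt C\,W_1,\phi\rangle^2=|\sqrt C\,\Delta\phi|_H^2 .
$$
We write $A\lesssim B$ if $A$ is at most a constant times $B$, and $A\asymp B$ if also $B\lesssim A$. We assume:

\begin{itemize}
\item[$(H1)$] {\it $\Psi\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$, $\Psi(0)=0$, $u\Psi''(u)>0$ for $u\ne0$, and there are $r>1$ and $b\ge0$ such that $\Psi'(u)\asymp b+|u|^{r-1}$ on $\R$.}
\item[$(H2)$] {\it There is $\gamma>d/2$ such that, for each compact $S\subset D$,
$$
q(\phi)\asymp\|\phi\|^2_{H^{1-\gamma}(\R^d)}\quad\hbox{for all smooth $\phi$ supported in $S$.}
$$}
\end{itemize}
Throughout,
$$
p:=r+1,\qquad p':=p/r,\qquad \alpha:=\gamma-d/2>0 .
$$

Hypothesis (H1) covers $\Psi(u)=bu+|u|^{r-1}u$, including the degenerate case $b=0$. Hypothesis (H2) covers $C=(-\Delta)^{-\gamma}$ in the whole trace class range $\gamma>d/2$, and every $C$ which is comparable to it as a quadratic form. Indeed, multiplication by a function in $C_c^\infty(D)$ is bounded in both directions between the domain of $(-\Delta)^{\theta/2}$ and $H^\theta(\R^d)$. This follows from interior elliptic regularity for even integers $\theta\ge0$, and by interpolation and duality for all real $\theta$. The case $d=\gamma=1$ is space-time white noise.

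By \cite[Theorem 1.1]{DRRW06}, for every initial value with $\E|X_0|_H^2<\infty$ equation \eqref{e1.1} has a unique solution. It is continuous in $H$, belongs to $L^p(\Omega\times(0,T)\times D)$ for all $T$, and satisfies
\begin{equation}\label{e1.2}
\langle X_t,\phi\rangle=\langle X_0,\phi\rangle+\int_0^t\langle\Psi(X_s),\Delta\phi\rangle\,ds+\langle\sqrt C\,W_t,\phi\rangle,\qquad\phi\in C_c^\infty(D).
\end{equation}
The same theorem gives the unique invariant probability measure $\nu$, with $\int|x|_{L^p}^p\,\nu(dx)<\infty$.

Let $\FC$ be the set of functions $\varphi(x)=F(\langle x,\phi_1\rangle,\dots,\langle x,\phi_N\rangle)$ with $F\in C_b^\infty(\R^N)$ and $\phi_i\in C_c^\infty(D)$. Denote by $D\varphi$ the gradient in $H$. The Kolmogorov operator is
$$
N_0\varphi(x)=\tfrac12\,{\rm Tr}\,[CD^2\varphi(x)]+\sum_i\partial_iF(\langle x,\phi_1\rangle,\dots,\langle x,\phi_N\rangle)\,\langle\Psi(x),\Delta\phi_i\rangle .
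$$
It\^o's formula gives $\int N_0\varphi\,d\nu=0$. Applying this to $\varphi^2$ we obtain
\begin{equation}\label{e1.3}
-\int_H\varphi\,N_0\varphi\,d\nu=\frac12\int_H|\sqrt C\,D\varphi|_H^2\,d\nu=:\mathcal E_\nu(\varphi).
\end{equation}

Once an invariant measure has been found, the $L^2$-theory of Kolmogorov equations usually proceeds by answering two questions.
\begin{enumerate}
\item[(a)] Does $\nu$ have a density with respect to a Gaussian measure? If not, does it at least admit an integration by parts formula?
\item[(b)] Is $\mathcal E_\nu$ closable, so that there is a Sobolev space $W^{1,2}(H,\nu)$? Does it satisfy a Poincar\'e or a logarithmic Sobolev inequality?
\end{enumerate}
For large classes of semilinear equations the answers are positive; see \cite{BR95}, \cite{DDG02}, \cite{DD15}, \cite{RW16}, and \cite{CHT25} for the two dimensional Navier--Stokes equations. Negative answers are known for some singular semilinear equations \cite{HKN24} and for some nonsymmetric Ornstein--Uhlenbeck operators \cite{GGN03}.

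For \eqref{e1.1} the known results are of a different kind. They include moment bounds and, under further conditions, full support of $\nu$ \cite{BBDR06}, as well as Harnack inequalities for rough noise \cite{W07}. To our knowledge, (a) and (b) have not been decided for \eqref{e1.1} in any dimension. We answer (a) for all $d$ and (b) for all $d\ge2$. The answers are negative, and they follow from a description of the typical samples of $\nu$.

First, we prove that the noise removes the degeneracy almost everywhere. For $\nu$-a.e.\ $x$ there is an open set of full Lebesgue measure on which $x$ has no zeros and is of class $C^\beta$ for every $\beta<\alpha$. The normalized finite differences of $x$ near a point $\xi$ are asymptotically distributed according to the Gaussian law
$$
N\bigl(0,\,1/\Psi'(x(\xi))\bigr)
$$
(Theorem \ref{t4.1}). For comparison, the global regularity theory of \cite{BGW22} is limited by the degeneracy to fewer than two derivatives, and it was shown recently in \cite{LW26} that $X_t$ does not vanish on any open set.

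Second, $\nu$ is rigid. The finest scales of a sample record its values, and a smoother perturbation changes the values without changing the record. So $\nu$ is carried by a set which meets each coset of $H^\alpha_{\rm loc}(D)$ at most once (Theorem \ref{t5.1}). The low Fourier modes are functions of the high ones. The measure is singular to every Gaussian measure and to every nontrivial translate of itself, and it has no direction of differentiability.

Third, the Cameron--Martin space of the noise lies in $H^{\gamma-1}_{\rm loc}(D)$, and $\gamma-1\ge\alpha$ exactly when $d\ge2$. In that case every $f\in L^2(H,\nu)$ is a limit of functions $\varphi_n\in\FC$ with $\sup_H|\sqrt C\,D\varphi_n|_H\to0$ (Theorem \ref{t6.1}). Hence $\mathcal E_\nu$ has no closable part, and the inequalities in (b) are false. The sector condition fails as well. Thus the Dirichlet form theory of \cite{MR92} cannot be applied to $N_0$, and the recourse in \cite{BBDR06} to generalized Dirichlet forms \cite{St99} with vanishing coercive part was unavoidable. All this is true already for $\Psi(u)=u+\varepsilon u^3$ with any $\varepsilon>0$. For $\varepsilon=0$ and $C=(-\Delta)^{-\gamma}$, in contrast, $\nu$ is Gaussian and satisfies a logarithmic Sobolev inequality.

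Several ideas are borrowed. Comparing a quasilinear equation with the family of linear equations with frozen diffusivity is due to Otto and Weber \cite{OW19}; see \cite{TW25} for a degenerate version. Reading a coefficient from small scale variations is familiar for the heat equation with multiplicative noise \cite{PT07}, \cite{FKM15}. The blow-up method for partial regularity goes back to Giusti and Miranda \cite{GM68}.

The paper is arranged as follows. In \S2 we show that the zero set of a solution is negligible. In \S3 we prove regularity near almost every point and freeze the diffusivity, using a deterministic lemma proved in the Appendix. \S4 contains the structure theorem, \S5 deals with question (a), and \S6 with question (b).

The results hold also for the law of $X_t$, for any initial value and almost every $t>0$. We do not decide whether $\mathcal E_\nu$ is closable when $d=1$; see Remark \ref{r6.3}.

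\section{The zero set of a solution}

From now on (H1) and (H2) are in force, and $X$ is a solution with $\E|X_0|_H^2<\infty$. Put $\Phi(u):=bu^2+|u|^p$. By (H1) we have $|u\Psi(u)|\lesssim\Phi(u)$ and
\begin{equation}\label{e2.1}
(\Psi(u)-\Psi(v))(u-v)\asymp(b+|u|^{r-1}+|v|^{r-1})(u-v)^2\gtrsim\Phi(u-v).
\end{equation}

Given a ball $B$, let $\Lambda$ be the inverse of $-\Delta$ on $B$ with Dirichlet conditions. For $1<s<\infty$ it is bounded from $W^{-1,s}(B)$ to $W^{1,s}(B)$ and from $L^s(B)$ to $W^{2,s}(B)$. For $\chi\in C_c^\infty(B)$, $f\in L^p(B)$ and $g\in L^{p'}(B)$ we have
\begin{equation}\label{e2.2}
\begin{gathered}
\langle\chi\Delta g,\Lambda(\chi f)\rangle=-\int_B\chi^2gf\,d\xi+\int_Bg\,\mathcal R_\chi f\,d\xi,\\
\mathcal R_\chi f:=(2\nabla\chi\cdot\nabla+\Delta\chi)\Lambda(\chi f).
\end{gathered}
\end{equation}
Moreover, $\chi\Delta g$ belongs to $V^*$ in the Gelfand triple $V=L^p(B)\subset H^{-1}(B)\subset V^*$.

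\begin{Proposition}\label{p2.1}
$X\ne0$ almost everywhere on $\Omega\times(0,\infty)\times D$.
\end{Proposition}

We need a bound for spatial increments whose order matches the strength of the noise. For $0<\ell\le1$ set
$$
\varepsilon(\ell):=\int_{\R^d}\min(1,\ell|\eta|)^2(1+|\eta|)^{-2\gamma}\,d\eta .
$$
Then $\varepsilon(\ell)\gtrsim\ell^2$, and $\varepsilon(\ell)\to0$ as $\ell\to0$. Fix concentric balls $B_\rho$ with $\overline{B_{3R}}\subset D$. Fix also $0<t_1<t_2$ with $\E|X_{t_1}|^p_{L^p}<\infty$; almost every $t_1$ has this property.

\begin{Lemma}\label{l2.2}
For $|v|\le\ell\le\min(1,R)$,
$$
\E\int_{t_1}^{t_2}\!\int_{B_R}\Phi\bigl(X_t(\xi+v)-X_t(\xi)\bigr)\,d\xi\,dt\lesssim\varepsilon(\ell).
$$
\end{Lemma}

\begin{proof}
Write $\nabla_vf:=f(\cdot+v)-f$, $w:=\nabla_vX$ and $g:=\nabla_v\Psi(X)$, and put
$$
I(\rho):=\E\int_{t_1}^{t_2}\!\int_{B_\rho}gw\,d\xi\,dt<\infty,\qquad R\le\rho\le2R .
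$$
Given $R\le\rho<\rho'\le2R$, take a standard cut-off $\chi\in C_c^\infty(B_{\rho'})$ equal to $1$ on $B_\rho$. We denote by $K_\chi$ constants bounded by a fixed multiple of a fixed power of $(\rho'-\rho)^{-1}$. It\^o's formula for the square of the norm of $H^{-1}(B_{2R})$ \cite[Theorem I.3.2]{KR79} and \eqref{e2.2} give
$$
2I(\rho)\le\E|\chi w_{t_1}|_{H^{-1}}^2+(t_2-t_1)\,\E|\chi\nabla_v\sqrt C\,W_1|^2_{H^{-1}}+2\,\E\int_{t_1}^{t_2}\!\int_{B_{\rho'}}g\,\mathcal R_\chi w\,d\xi\,dt .
$$
By duality, $\|\chi\nabla_vf\|_{W^{-1,s}}\le K_\chi\ell\,|f|_{L^s(D)}$. So the first term is at most $K_\chi\ell^2$.

For the second term take $\zeta\in C_c^\infty(D)$ equal to $1$ on $B_{3R}$. By (H2), the Fourier transform of $\zeta\sqrt C\,W_1$ at $\eta$ has second moment
$$
\lesssim\|\zeta e^{i\eta\cdot}\|^2_{H^{1-\gamma}}\lesssim(1+|\eta|)^{2-2\gamma}.
$$
Hence the second term is at most $K_\chi\varepsilon(\ell)$.

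For the third term, \eqref{e2.1} gives $|g|\lesssim(gw)^{1/2}(1+|X|+|X(\cdot+v)|)^{(r-1)/2}$. Since $\frac1{p'}=\frac12+\frac{r-1}{2p}$, the norm of $g$ in $L^{p'}(\Omega\times(t_1,t_2)\times B_{\rho'})$ is $\lesssim I(\rho')^{1/2}$. The corresponding $L^p$ norm of $\mathcal R_\chi w$ is at most $K_\chi\ell$. Altogether,
$$
I(\rho)\le\tfrac12I(\rho')+K_\chi\varepsilon(\ell).
$$
Iterating along radii whose gaps decrease geometrically (see \cite[Lemma V.3.1]{Gi83}) we get $I(R)\lesssim\varepsilon(\ell)$. Now apply \eqref{e2.1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2.1}]
Let $m:=\P\otimes dt\otimes d\xi$ on $\Omega\times(t_1,t_2)\times B_R$. It suffices to show that $m(X=0)=0$. Let $\phi\ge0$ be smooth, supported in the unit ball, with integral $1$, and put $\phi_\ell^\xi:=\ell^{-d}\phi((\cdot-\xi)/\ell)$. Since $|\hat\phi|\gtrsim1$ on the unit ball, (H2) yields
\begin{equation}\label{e2.3}
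q(\phi_\ell^\xi)\gtrsim\int_{|\eta|\le1/\ell}(1+|\eta|)^{2-2\gamma}d\eta\gtrsim\ell^{-2}\varepsilon(\ell).
\end{equation}
Define $A=A(\ell)>0$ by $\Phi(A)=\varepsilon(\ell)$, so that $A\to0$ as $\ell\to0$. Put
$$
N:=\frac{\langle X_t,\phi^\xi_\ell\rangle}{A},\qquad S:=\frac1{\Phi(A)}\fint_{|v|<\ell}\Phi\bigl(X_t(\xi+v)-X_t(\xi)\bigr)\,dv .
$$
By Lemma \ref{l2.2}, $S$ is bounded in $L^1(m)$ as $\ell\to0$.

On $\{X\ne0\}$ we have $|N|\to\infty$ in measure, because $AN\to X$ in measure. On $\{X=0\}$ we have $N\to0$ in $L^1(m)$. To see this, use $(u/A)^2\le1+\Phi(u)/\Phi(A)$ and the Cauchy--Schwarz inequality:
$$
\int_{\{X=0\}}|N|\,dm\lesssim\Bigl(\int(1+S)\,dm\Bigr)^{1/2}\sup_{|v|\le\ell}m\bigl(X_t(\xi)=0,\ X_t(\xi+v)\ne0\bigr)^{1/2}.
$$
The last factor tends to $0$ by the continuity of translations in $L^1$.

Take $F\in C_c^\infty(-2,2)$ with $F(u)=u^2$ near $0$. Then $F'(N)\to0$ and $F''(N)\to2\cdot1_{\{X=0\}}$, boundedly and in measure. For fixed $\xi$ apply It\^o's formula to $F(N)$, take expectations, multiply by $A^2/q(\phi^\xi_\ell)$ and integrate over $B_R$. By \eqref{e2.3},
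\begin{equation}\label{e2.4}
\Bigl|\int F''(N)\,dm\Bigr|\lesssim A^2+\int|F'(N)|\,J\,dm,\qquad J:=\frac A{\Phi(A)}\fint_{|v|<\ell}|\Psi(X_t(\xi+v))|\,dv .
\end{equation}
On $\{|N|\le2\}$, Jensen's inequality and the doubling property of $\Phi$ give
$$
\fint_{|v|<\ell}\Phi(X_t(\xi+v))\,dv\lesssim\Phi(A)(1+S).
$$
For $L\ge1$, distinguishing $|u|\le LA$ and $|u|>LA$, we find $A|\Psi(u)|\lesssim L^r\Phi(A)+\Phi(u)/L$. Thus $J\lesssim L^r+(1+S)/L$ wherever $F'(N)\ne0$. Letting $\ell\to0$ in \eqref{e2.4} we obtain $m(X=0)\lesssim1/L$, and $L$ is arbitrary.
\end{proof}

\section{Partial regularity and freezing of the diffusivity}

Fix an integer $k>\gamma$ and a unit vector $e\in\R^d$. Define the differences
$$
\delta_nx(\xi):=\sum_{i=0}^k(-1)^{k-i}\binom ki\,x(\xi+i2^{-n}e),
$$
functions on $D$ being extended by zero. We write $Q_\rho(t,\xi):=(t-\rho^2,t)\times B_\rho(\xi)$.

Fix an open set $U\Subset D$ and $\zeta\in C_c^\infty(D)$ equal to $1$ near $\overline U$. Extend $W$ to negative times and put $M:=\zeta\sqrt C\,W$. This is a Wiener process in $H^{-1}(\R^d)$, and by (H2)
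\begin{equation}\label{e3.1}
\E\langle M_1,\phi\rangle^2=q(\zeta\phi)\lesssim\|\phi\|^2_{H^{1-\gamma}(\R^d)}\quad\hbox{for all Schwartz functions }\phi .
\end{equation}
Let $I=\sum_{j\ge-1}\Pi_j$ be a Littlewood--Paley decomposition on $\R^d$. For $j\ge0$, $\Pi_j$ is the convolution with $\pi_j=2^{jd}\pi_0(2^j\cdot)$, where $\hat\pi_0$ is smooth, radial and supported in $\{1/2\le|\eta|\le2\}$. Let $e^{\tau\Delta}$ be the heat semigroup of $\R^d$. For $a>0$ and $j\ge0$ define
\begin{equation}\label{e3.2}
Y_j^a(t):=\int_{-\infty}^te^{a(t-s)\Delta}\Pi_j\,dM_s=\int_0^\infty a\Delta e^{a\tau\Delta}\Pi_j(M_{t-\tau}-M_t)\,d\tau .
\end{equation}
The second expression defines $Y_j^a$ pathwise, for all $a$ at once, and it satisfies $\partial_t(Y_j^a-\Pi_jM)=a\Delta Y_j^a$.

By \eqref{e3.1} and Plancherel's theorem, locally uniformly in $(a,t,\xi)$, we have $\E|Y_j^a(t,\xi)|^2\lesssim2^{-2j\alpha}$ and
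$$
\E|Y_j^a(t,\xi)-Y_j^{a'}(t',\xi')|^2\lesssim2^{-2j\alpha}\min\{1,\ |a-a'|^2+4^j|t-t'|+4^j|\xi-\xi'|^2\}.
$$
The same bounds hold for $\partial_aY^a_j$ and for $2^{-j|m|}\partial_\xi^mY_j^a$. These fields are Gaussian, so Kolmogorov's criterion and summation over $j$ give the following, almost surely. For every $\beta<\alpha$ and every multi-index $m$,
\begin{equation}\label{e3.3}
|\partial^m_\xi Y_j^a(t,\xi)|\lesssim2^{j(|m|-\beta)}\quad\hbox{locally uniformly in }(a,t,\xi).
\end{equation}
The sum $Y^a:=\sum_{j\ge0}Y_j^a$ is locally H\"older continuous in $(t,\xi)$ and of class $C^1$ in $a$.

The rest of this section is pathwise. We fix a sample point for which these properties and \eqref{e1.2} hold, $X\in L^p((0,T)\times D)$ for all $T$, and $M$ is locally H\"older continuous in time. Constants may depend on the sample point.

\begin{Proposition}\label{p3.1}
Let $z_0=(t_0,\xi_0)\in(0,\infty)\times U$, and suppose that for some $c_0\ne0$
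\begin{equation}\label{e3.4}
\liminf_{\rho\to0}\fint_{Q_\rho(z_0)}|X-c_0|^p\,d\xi\,dt=0 .
\end{equation}
Then on some ball $B$ centred at $\xi_0$ the function $X_{t_0}$ has a version which has no zeros and belongs to $C^\beta(B)$ for every $\beta<\alpha$. Moreover, uniformly in $\xi\in B$,
\begin{equation}\label{e3.5}
\delta_nX_{t_0}(\xi)=\delta_nY^a(t_0,\xi)\big|_{a=\Psi'(X_{t_0}(\xi))}+o(2^{-n\alpha}).
\end{equation}
\end{Proposition}

\begin{proof}
{\it Step 1: H\"older continuity.} Put $f:=Y^1$ and $y:=Y^1+\Pi_{-1}M$. Then, in the sense of distributions,
$$
\partial_t(X-y)=\Delta(\Psi(X)-f)\quad\hbox{in }(0,\infty)\times U .
$$
This form of equation is preserved by parabolic rescaling and by subtracting constants from $y$ and $f$. Near $z_0$, the functions $y$ and $f$ are H\"older continuous for the parabolic distance, with some exponent $\kappa'\le1$.

We apply Lemma A.1 with the interval $\mathcal I:=[c_0-|c_0|/2,\,c_0+|c_0|/2]$, and use its notation $\Theta(u)=u^2+|u|^p$, $K_0$, $E_0$. Choose $\vartheta$ with $K_0\vartheta^2\le\vartheta^{\kappa'}$. Next choose $E\le E_0$ with $K_0\sum_{i\ge0}(E\vartheta^{\kappa'i})^{1/2}\le|c_0|/2$. By \eqref{e3.4} there is $\rho$ such that, for every $z\in\overline{Q_\rho(z_0)}$, we have $\fint_{Q_\rho(z)}\Theta(X-c_0)\le E$ and
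$$
|y-y(z)|+|f-f(z)|\le E\vartheta^{\kappa'i}\quad\hbox{on }Q_{\vartheta^i\rho}(z),\ i\ge0 .
$$
By induction, the lemma produces numbers $c_i(z)\in\mathcal I$ with
$$
\fint_{Q_{\vartheta^i\rho}(z)}\Theta(X-c_i(z))\le E\vartheta^{\kappa'i},\qquad|c_{i+1}(z)-c_i(z)|\le K_0(E\vartheta^{\kappa'i})^{1/2}.
$$
By Campanato's argument, $z\mapsto\lim_ic_i(z)$ is H\"older continuous on $\overline{Q_\rho(z_0)}$ and equals $X$ almost everywhere. Since $t\mapsto X_t$ is continuous in $H$, this function represents $X_t$ on $B_\rho:=B_\rho(\xi_0)$ for every $t\in[t_0-\rho^2,t_0]$. Fix a parabolic H\"older exponent $\kappa<\min(\alpha,1/2)$ for it.

Only the values of $\Psi$ on $\mathcal I$ matter in the rest of the proof. So we may assume that $\Psi$ is smooth on $\R$, with bounded derivatives.

{\it Step 2: freezing.} Let $\rho/2<\rho_2<\rho_1\le\rho$ and let $\beta\ge\kappa$ be a non-integer. Suppose that the functions $X_t$, $t_0-\rho_1^2\le t\le t_0$, are bounded in $C^\beta(B_{\rho_1})$. Take $\chi\in C_c^\infty(B_{\rho_1})$ equal to $1$ near $\overline{B_{\rho_2}}$. We claim that for $(t,\xi),(t,\xi')\in\overline{Q_{\rho_2}(z_0)}$, for $a:=\Psi'(X_t(\xi'))$ and for $j\ge0$,
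\begin{equation}\label{e3.6}
\bigl|\partial^m\bigl(\Pi_j(\chi X_t)-Y_j^a(t)\bigr)(\xi)\bigr|\lesssim2^{j(|m|-\beta)}(2^{-j}+|\xi-\xi'|)^\kappa .
\end{equation}

Put $F(u):=\Psi(u)-au$ and $V:=\Pi_j(\chi X)-Y_j^a$. Then
$$
\partial_tV-a\Delta V=\Pi_j\Delta(\chi F(X))+\Pi_j(f_1+\partial_tf_2),
$$
where $f_1:=\chi\Delta\Psi(X)-\Delta(\chi\Psi(X))$ and $f_2:=(\chi-1)M$. Both are bounded in $H^{-1}(\R^d)$ and vanish near $\overline{B_{\rho_2}}$. As $a$ ranges over a compact subset of $(0,\infty)$, there is $c>0$ such that for all $m$ and $N$
\begin{equation}\label{e3.7}
|\partial^me^{a\tau\Delta}\pi_j(\eta)|\lesssim2^{j(d+|m|)}e^{-c4^j\tau}(1+2^j|\eta|)^{-N}.
\end{equation}

Express $\partial^mV(t,\xi)$ by Duhamel's formula, starting at time $t_0-\rho_1^2$. By \eqref{e3.2}, the $L^2$ norm of the initial value grows at most like a power of $2^j$. It is propagated for a time at least $\rho_1^2-\rho_2^2$, so it contributes $O(2^{-jN})$ for every $N$. By \eqref{e3.7}, the same is true of $f_1$ and, after an integration by parts in time, of $f_2$. What remains is
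\begin{equation}\label{e3.8}
\int_0^{t-t_0+\rho_1^2}\!\int_{\R^d}(\Delta\partial^me^{a\tau\Delta}\pi_j)(\xi-\eta)\,\chi(\eta)\,F(X_{t-\tau}(\eta))\,d\eta\,d\tau .
\end{equation}
Let $P_\tau$ be the Taylor polynomial of $X_{t-\tau}$ at $\xi$ of degree $\lfloor\beta\rfloor$. The functions $\chi F(P_\tau)$ are bounded in every $C^N$, and the Fourier transform of the kernel is supported in $\{|\eta|\ge2^{j-1}\}$. So replacing $X_{t-\tau}$ by $P_\tau$ in \eqref{e3.8} gives $O(2^{-jN})$. On the other hand, $F'$ is Lipschitz and vanishes at $X_t(\xi')$. Therefore, on the support of $\chi$,
$$
|F(X_{t-\tau}(\eta))-F(P_\tau(\eta))|\lesssim(\sqrt\tau+|\eta-\xi|+|\xi-\xi'|)^\kappa\,|\eta-\xi|^\beta .
$$
Integrating this against the bound \eqref{e3.7}, with two more derivatives, proves \eqref{e3.6}.

{\it Step 3: conclusion.} The assumption of Step 2 holds for $\rho_1=\rho$ and $\beta=\kappa$. If it holds for $(\rho_1,\beta)$, then \eqref{e3.6} with $\xi'=\xi$ and \eqref{e3.3} give
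$$
|\partial^m\Pi_j(\chi X_t)|\lesssim2^{j(|m|-\beta')}\quad\hbox{on }\overline{Q_{\rho_2}(z_0)},\quad\hbox{for all }\beta'<\min(\beta+\kappa,\alpha).
$$
Summing over $j$, we see that it holds for $(\rho_2,\beta')$ whenever such a $\beta'\ge\kappa$ is not an integer. Every non-integer $\beta\in[\kappa,\alpha)$ is reached in finitely many steps. This proves the regularity on $B:=B_{\rho/2}$.

Finally choose such a $\beta$ with $\beta+\kappa>\alpha$, and note that $\beta+\kappa<\alpha+1/2<k$. Let $\xi'\in B$ and $a=\Psi'(X_{t_0}(\xi'))$. Use \eqref{e3.6} with $|m|=k$ for $j\le n$ and with $m=0$ for $j>n$. The block $\Pi_{-1}(\chi X_{t_0})$ is smooth. For large $n$ we obtain
\begin{align*}
|\delta_n(X_{t_0}-Y^a(t_0))(\xi')|&\lesssim2^{-nk}+\sum_{0\le j\le n}2^{-nk}2^{j(k-\beta-\kappa)}+\sum_{j>n}2^{-j\beta}2^{-n\kappa}\\
&\lesssim2^{-n(\beta+\kappa)},
\end{align*}
which implies \eqref{e3.5}.
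\end{proof}

\section{Small scale structure of the invariant measure}

Let $\mathcal T$ be the set of $t>0$ such that $X_t\in L^p(\Omega\times D)$, $X_t\ne0$ a.e.\ on $\Omega\times D$, and
\begin{equation}\label{e4.1}
\lim_{\tau\to0}\fint_{t-\tau}^t\E|X_s-X_t|_{L^p}^p\,ds=0 .
\end{equation}
By Proposition \ref{p2.1} and Lebesgue's differentiation theorem, almost every $t>0$ belongs to $\mathcal T$.

{\it For the rest of the paper, $\mu$ is the law of $X_t$ for some $t\in\mathcal T$. Taking the stationary solution, we see that $\mu=\nu$ is included.}

For $F\in C_b(\R)$ and $a>0$, let $\bar F(a)$ be the integral of $F$ with respect to $N(0,1/a)$.

\begin{Theorem}\label{t4.1}
Assume $(H1)$ and $(H2)$. There are Borel functions $\sigma_n\colon D\to(0,\infty)$, independent of $\Psi$ and $\mu$, with $\sigma_n\asymp2^{-n\alpha}$ on each compact subset of $D$, for which the following holds. There is a Borel set $G\subset L^p(D)$ with $\mu(G)=1$ such that every $x\in G$ has these two properties:
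\begin{enumerate}
\item[{\rm(i)}] There is an open set $O_x\subset D$ of full Lebesgue measure on which $x$ has a version without zeros, belonging to $C^\beta_{\rm loc}(O_x)$ for all $\beta<\alpha$.
\item[{\rm(ii)}] For all Borel sets $B\subset D$ and all $F\in C_b(\R)$,
$$
\lim_{n\to\infty}\int_BF\Bigl(\frac{\delta_nx(\xi)}{\sigma_n(\xi)}\Bigr)d\xi=\int_B\bar F\bigl(\Psi'(x(\xi))\bigr)\,d\xi .
$$
\end{enumerate}
Furthermore, for any given sequence of Borel functions $s_n\colon D\to[-1,1]$,
\begin{equation}\label{e4.2}
\lim_{n\to\infty}\int_Ds_n\arctan(\delta_nx/\sigma_n)\,d\xi=0\quad\hbox{for $\mu$-a.e.\ }x .
\end{equation}
\end{Theorem}

By (ii), $x$ is not of class $C^\beta$ with $\beta>\alpha$ on any open set. So the exponent in (i) is optimal.

The proof rests on a law of large numbers for the frozen fields, which allows the diffusivity to depend on the noise in an arbitrary way. With $U$ and $Y^a$ as in \S3, put
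$$
\sigma_n(\xi)^2:=\E|\delta_nY^1(t,\xi)|^2,\qquad Z_n^a(\xi):=\frac{\delta_nY^a(t,\xi)}{\sigma_n(\xi)},\qquad\xi\in U .
$$

\begin{Lemma}\label{l4.2}
For large $n$ we have $\sigma_n\asymp2^{-n\alpha}$ on $U$. Let $F\in C_b^1(\R)$ and Borel functions $s_n\colon U\to[-1,1]$ be given. Then almost surely, simultaneously for all Borel sets $B\subset U$ and all Borel functions $a\colon U\to(0,\infty)$,
\begin{equation}\label{e4.3}
\int_Bs_n(\xi)\bigl[F(Z_n^{a(\xi)}(\xi))-\bar F(a(\xi))\bigr]d\xi\to0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\phi_{n,\tau}$ be the kernel of $\delta_n(I-\Pi_{-1})e^{\tau\Delta}$. Its Fourier transform vanishes near $0$, and its modulus is $\lesssim\min(1,2^{-n}|\eta|)^ke^{-\tau|\eta|^2}$. By It\^o's isometry,
$$
\E|\delta_nY^a(t,\xi)|^2=\int_0^\infty q\bigl(\zeta\phi_{n,a\tau}(\xi-\cdot)\bigr)\,d\tau=\frac{\sigma_n(\xi)^2}a .
$$
Thus $\sigma_n$ does not depend on $t$, and $Z_n^a(\xi)$ has law $N(0,1/a)$. By \eqref{e3.1},
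$$
\sigma_n^2\lesssim\int_{\R^d}\min(1,2^{-n}|\eta|)^{2k}|\eta|^{-2\gamma}\,d\eta\lesssim2^{-2n\alpha}.
$$

For the lower bound consider $4^{-n}\le\tau\le2\cdot4^{-n}$. The frequencies with $|\eta-2^ne|\le2^{n-1}$ show that $\|\phi_{n,\tau}\|_{H^{1-\gamma}}\gtrsim2^{n(1-\alpha)}$. Away from the origin, the kernels of $(I-\Pi_{-1})e^{\tau\Delta}$, $\tau\le2$, are bounded in every Schwartz seminorm. Hence $\|(1-\zeta)\phi_{n,\tau}(\xi-\cdot)\|_{H^{1-\gamma}}\lesssim2^{-nk}$ for $\xi\in U$ and large $n$. The lower bound in (H2) now gives $\sigma_n^2\gtrsim4^{-n}2^{2n(1-\alpha)}=2^{-2n\alpha}$.

Let $a$ range over a compact interval $J\subset(0,\infty)$. For $\psi\in L^2(U)$, \eqref{e3.1} and $k>\gamma$ yield
$$
\E\langle\delta_nY^a(t),\psi\rangle^2\lesssim\int_{\R^d}\min(1,2^{-n}|\eta|)^{2k}|\eta|^{-2\gamma}|\hat\psi(\eta)|^2d\eta\lesssim2^{-2n\gamma}|\psi|_{L^2}^2 .
$$
So the covariance operator of $Z_n^a$ on $L^2(U)$ has norm $\lesssim2^{-nd}$, and it has bounded trace. Therefore
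\begin{equation}\label{e4.4}
\int_U\int_U\Cov(Z_n^a(\xi),Z_n^a(\xi'))^2\,d\xi\,d\xi'\lesssim2^{-nd}.
\end{equation}
The field $\partial_aZ_n^a$ also has bounded variance and satisfies \eqref{e4.4}. Indeed, differentiation only replaces $e^{-a\tau|\eta|^2}$ by $-\tau|\eta|^2e^{-a\tau|\eta|^2}$.

For a Gaussian pair one has $|\Cov(F(Z),F(Z'))|\le\|F'\|_\infty^2|\Cov(Z,Z')|$. So for constant $a$, the integral in \eqref{e4.3} has mean $0$ and variance $\lesssim2^{-nd/2}$. Hence \eqref{e4.3} holds almost surely for all rational constants $a$ and all sets $B$ which are intersections of $U$ with rational cubes. The integrands are bounded, so it extends to all Borel sets $B$.

Next, $S_n:=\int_J\int_U|\partial_aZ_n^a|^2\,d\xi\,da$ has bounded mean. Since $\Cov(Z^2,Z'^2)=2\Cov(Z,Z')^2$ for centred Gaussian pairs, its variance is $\lesssim2^{-nd}$. Thus $\limsup_nS_n<\infty$ almost surely, for every rational interval $J$. Moreover,
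$$
\int_U\ \sup_{a,a'\in J,\ |a-a'|\le\epsilon}|Z_n^a-Z_n^{a'}|^2\,d\xi\le\epsilon S_n .
$$
Given a Borel function $a(\cdot)$, discard the set where $a(\xi)\notin J$, whose measure is small if $J$ is large. On the remaining set approximate $a(\cdot)$ within $\epsilon$ by a function with finitely many rational values in $J$. Letting $n\to\infty$, then $\epsilon\to0$, and then $J\uparrow(0,\infty)$, we obtain \eqref{e4.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
By \eqref{e4.1} and the continuity of translations in $L^p$,
$$
\E\int_U\fint_{Q_\rho(t,\xi)}|X-X_t(\xi)|^p\ d\xi\to0\quad\hbox{as }\rho\to0 .
$$
By Fatou's lemma and the definition of $\mathcal T$, almost surely \eqref{e3.4} holds at $(t,\xi)$ for a.e.\ $\xi\in U$, with $c_0=X_t(\xi)\ne0$. Proposition \ref{p3.1} gives (i) in $U$. It also shows that
$$
\frac{\delta_nX_t(\xi)}{\sigma_n(\xi)}-Z_n^{a(\xi)}(\xi)\to0\quad\hbox{for a.e.\ }\xi\in U,\quad\hbox{where }a(\xi):=\Psi'(X_t(\xi)).
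$$
Apply Lemma \ref{l4.2} with $s_n=1$ to a countable convergence determining family of functions $F\in C_b^1(\R)$. This gives (ii) for $B\subset U$. Apply it with $F=\arctan$, for which $\bar F=0$. This gives \eqref{e4.2} with $D$ replaced by any Borel subset of $U$.

Now exhaust $D$ by open sets $U_l\Subset D$. On $U_l\setminus U_{l-1}$ use the functions $\sigma_n$ belonging to $U_l$, replacing them by $2^{-n\alpha}$ for the finitely many $n$ excluded in Lemma \ref{l4.2}. Since $D$ has finite measure, all assertions extend to $D$. Finally, (i) and (ii) can be expressed by countably many Borel conditions on $x$, using rational balls, rational exponents and the above family of functions $F$.
\end{proof}

\section{Rigidity and singularity}

\begin{Theorem}\label{t5.1}
Assume $(H1)$ and $(H2)$, and let $G$ be as in Theorem {\rm\ref{t4.1}}.
\begin{enumerate}
\item[{\rm(i)}] If $x,y\in G$ and $x-y\in H^\alpha_{\rm loc}(D)$, then $x=y$.
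\item[{\rm(ii)}] For every $h\in H\setminus\{0\}$ there is a Borel set $G_h\subset G$ with $\mu(G_h)=1$ which meets each line parallel to $h$ in at most one point.
\item[{\rm(iii)}] $\mu$ has no atoms.
\end{enumerate}
\end{Theorem}

The main step is the following deterministic fact.

\begin{Lemma}\label{l5.2}
If $x,y\in G$ and $\delta_n(x-y)/\sigma_n\to0$ in measure on $D$, then $x=y$.
\end{Lemma}

\begin{proof}
Apply Theorem \ref{t4.1}(ii) with $F=\cos$, for which $\bar F(a)=e^{-1/(2a)}$. We get $\Psi'(x)=\Psi'(y)$ a.e., hence everywhere on $O_x\cap O_y$. Suppose that $x(\xi_0)\ne y(\xi_0)$ at some point of this set. Since $u\Psi''(u)>0$, the two values have opposite signs. By the inverse function theorem, $y=T(x)$ near $\xi_0$, where $T$ is smooth and $T'(x)=\Psi''(x)/\Psi''(y)<0$.

Fix $\xi$ near $\xi_0$ and a non-integer $\beta<\alpha$ with $\beta+\min(\beta,1)>\alpha$. Let $P$ be the Taylor polynomial of $x$ at $\xi$ of degree $\lfloor\beta\rfloor$, and put $F(u):=T(u)-T'(x(\xi))u$. Then $\delta_n(F\circ P)(\xi)=O(2^{-nk})$. Since $F'(x(\xi))=0$, we also have
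$$
|F(x)-F(P)|\lesssim2^{-n(\beta+\min(\beta,1))}\quad\hbox{within distance $k2^{-n}$ of $\xi$.}
$$
Consequently,
$$
\delta_n(x-y)(\xi)=\bigl(1-T'(x(\xi))\bigr)\,\delta_nx(\xi)+o(2^{-n\alpha}).
$$
As $1-T'>1$, it follows that $\delta_nx/\sigma_n\to0$ in measure near $\xi_0$. This contradicts Theorem \ref{t4.1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.1}]
(i) If $h\in H^\alpha(\R^d)$, then $2^{n\alpha}\delta_nh\to0$ in $L^2$, by dominated convergence in Fourier variables and $k>\alpha$. After localization, Lemma \ref{l5.2} applies.

(ii) If $h\notin L^p(D)$, take $G_h:=G$. Otherwise let $G_h$ be the set of $x\in G$ which satisfy \eqref{e4.2} for $s_n:={\rm sign}\,\delta_nh$. Suppose that $x$ and $y=x+\theta h$ belong to $G_h$, with $\theta>0$. Since $\arctan$ is increasing,
$$
\int_D\Bigl|\arctan\frac{\delta_ny}{\sigma_n}-\arctan\frac{\delta_nx}{\sigma_n}\Bigr|d\xi=\int_Ds_n\Bigl(\arctan\frac{\delta_ny}{\sigma_n}-\arctan\frac{\delta_nx}{\sigma_n}\Bigr)d\xi\to0 .
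$$
By Theorem \ref{t4.1}(ii), the sequences $\delta_nx/\sigma_n$ and $\delta_ny/\sigma_n$ are bounded in measure. So their difference tends to $0$ in measure. Lemma \ref{l5.2} gives $x=y$, a contradiction.

(iii) If $h\in G$, then $h\ne0$ and $\int_D|\arctan(\delta_nh/\sigma_n)|\,d\xi$ has a positive limit. Hence $h\notin G_h$.
\end{proof}

A finite Borel measure $\lambda$ on $H$ is called continuous along $h$ if $\lambda(\cdot+\theta h)\to\lambda$ in variation as $\theta\to0$. Differentiability along $h$ in the sense of Fomin or Skorohod implies continuity, and a Gaussian measure is continuous along its Cameron--Martin space (see \cite{Bo10}).

\begin{Corollary}\label{c5.3}
Assume $(H1)$ and $(H2)$.
\begin{enumerate}
\item[{\rm(i)}] $\mu(\cdot+h)\perp\mu$ for every $h\ne0$.
\item[{\rm(ii)}] $\mu$ is singular to every measure which is continuous along some nonzero vector, and to every Gaussian measure on $H$.
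\item[{\rm(iii)}] There are no $h\ne0$ and $K<\infty$ such that $|\int\partial_h\varphi\,d\mu|\le K\sup|\varphi|$ for all $\varphi\in\FC$.
\item[{\rm(iv)}] Let $P_N$ be the projection onto the first $N$ eigenfunctions of the Dirichlet Laplacian. For every $N$, $\mu$-a.e.\ $x$ is a Borel function of $x-P_Nx$.
\item[{\rm(v)}] Let $\tilde\Psi$ also satisfy $(H1)$, possibly with other $r$ and $b$, and let $\tilde\mu$ be a corresponding law for the same $C$. If $\{\Psi'=\tilde\Psi'\}$ is at most countable, then $\mu\perp\tilde\mu$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The sets $G_h+\theta h$, $\theta\in\R$, are pairwise disjoint. This proves (i).

If $\lambda$ is continuous along $h$, then $\lambda(G_h+h/i)\to\lambda(G_h)$ as $i\to\infty$. These numbers are summable, so $\lambda(G_h)=0$. A Gaussian measure either is a point mass or has a nonzero Cameron--Martin vector. Together with Theorem \ref{t5.1}(iii), this proves (ii).

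The bound in (iii), applied to translates of $\varphi$, gives $\|\mu(\cdot+\theta h)-\mu\|\le K|\theta|$. This contradicts (i).

The eigenfunctions are smooth in $D$, so $I-P_N$ is injective on $G$. Its inverse is Borel by the Lusin--Souslin theorem, which proves (iv).

For (v), suppose that $x$ lies in both $G$ and the corresponding set $\tilde G$. Then $\Psi'(x)=\tilde\Psi'(x)$ on a nonempty open set on which $x$ is continuous. So $x$ is constant on some ball, which contradicts Theorem \ref{t4.1}(ii).
\end{proof}

Each coordinate of the solution is a Brownian motion plus an integrable drift. After reversing time, no such decomposition exists.

\begin{Corollary}\label{c5.4}
Let $X$ be the stationary solution, $T>0$, and $0\ne\phi\in C_c^\infty(D)$. Then $\langle X_{T-t},\phi\rangle$, $0\le t\le T$, is not a quasimartingale for the filtration generated by $X_{T-t}$.
\end{Corollary}

\begin{proof}
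Put $\psi(x):=\langle x,\phi\rangle$ and $h:=-C\Delta\phi$. Then $h\ne0$, since $\langle h,\phi\rangle=q(\phi)>0$. If the assertion is false, stationarity gives a constant $K$ such that
$$
\bigl|\E[(\psi(X_\tau)-\psi(X_0))\varphi(X_\tau)]\bigr|\le K\tau\sup|\varphi|,\qquad\tau=T/n,\quad\varphi\in\FC .
$$
By It\^o's product formula, the expectation equals
$$
\tau\int_H\bigl(\varphi(x)\langle\Psi(x),\Delta\phi\rangle+\partial_h\varphi(x)\bigr)\nu(dx)+\E\int_0^\tau(\psi(X_t)-\psi(X_0))N_0\varphi(X_t)\,dt .
$$
The last term is $o(\tau)$, because $N_0\varphi\in L^{p'}(\nu)$ and $\psi(X_t)\to\psi(X_0)$ in $L^p(\Omega)$. Dividing by $\tau$ and letting $n\to\infty$, we contradict Corollary \ref{c5.3}(iii).
\end{proof}

\section{Non-closability of the pre-Dirichlet form}

\begin{Theorem}\label{t6.1}
Assume $(H1)$, $(H2)$ and $d\ge2$. For every $f\in L^2(H,\mu)$ there are $\varphi_n\in\FC$ such that
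$$
\varphi_n\to f\ \hbox{ in }L^2(H,\mu)\qquad\hbox{and}\qquad\sup_{x\in H}|\sqrt C\,D\varphi_n(x)|_H\to0 .
$$
If $f$ is bounded, the $\varphi_n$ can be chosen uniformly bounded.
\end{Theorem}

\begin{proof}
For $z\in H$ and $\phi\in C_c^\infty(D)$ we have $|\langle\sqrt Cz,\phi\rangle|\le|z|_H\,q(\phi)^{1/2}$. By (H2) and $d\ge2$,
\begin{equation}\label{e6.1}
\sqrt C(H)\subset H^{\gamma-1}_{\rm loc}(D)\subset H^\alpha_{\rm loc}(D).
\end{equation}

The functions $f$ which can be approximated as stated form a closed linear subspace of $L^2(H,\mu)$. So it is enough to treat $f=1_A$, where $A$ is Borel and $0<\mu(A)<1$. Let $\epsilon>0$ and $L>0$. Choose nonempty compact sets $S_1\subset G\cap A$ and $S_0\subset G\setminus A$ with $\mu(S_0\cup S_1)>1-\epsilon$.

The set $S_0+\{\sqrt Cz:|z|_H\le L\}$ is compact. By \eqref{e6.1} and Theorem \ref{t5.1}(i) it is disjoint from $S_1$. Let $\delta>0$ be its distance from $S_1$, and define
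$$
\psi(x):=\min\Bigl\{1,\ \inf_{z\in H}\Bigl[\frac{|z|_H}L+\frac{{\rm dist}_H(x-\sqrt Cz,S_0)}\delta\Bigr]\Bigr\}.
$$
Then $\psi$ is Lipschitz on $H$, $\psi=0$ on $S_0$, $\psi=1$ on $S_1$, and
\begin{equation}\label{e6.2}
|\psi(x+\sqrt Cz)-\psi(x)|\le|z|_H/L,\qquad x,z\in H .
\end{equation}

Compose $\psi$ with the orthogonal projection onto the first $N$ vectors of an orthonormal eigenbasis of $C$, and then mollify in these $N$ variables. Both operations preserve \eqref{e6.2}. For large $N$ and a narrow mollifier, they change $\psi$ arbitrarily little in $L^2(H,\mu)$. The result has the form $F(\langle x,\phi_1\rangle,\dots,\langle x,\phi_N\rangle)$ with $F\in C_b^\infty(\R^N)$ and $\phi_i\in H_0^1(D)$. Finally, replace each $\phi_i$ by an element of $C_c^\infty(D)$ close to it in $H_0^1(D)$. We obtain $\varphi\in\FC$ with
$$
\|\varphi-1_A\|^2_{L^2(H,\mu)}\le2\epsilon,\qquad\sup_H|\sqrt C\,D\varphi|_H\le2/L .
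$$
This proves the first assertion. For the second, compose $\varphi_n$ with a smooth bounded $1$-Lipschitz function which is the identity on the range of $f$.
\end{proof}

Define $\mathcal E_\mu$ as in \eqref{e1.3}, with $\mu$ in place of $\nu$.

\begin{Corollary}\label{c6.2}
Assume $(H1)$, $(H2)$ and $d\ge2$.
\begin{enumerate}
\item[{\rm(i)}] Every closable quadratic form $\mathcal E'$ on $L^2(H,\mu)$ with domain $\FC$ and $0\le\mathcal E'\le\mathcal E_\mu$ is zero. In particular, neither $\mathcal E_\mu$ nor $\sqrt C\,D$ is closable.
\item[{\rm(ii)}] There is no $K<\infty$ such that $\Var_\mu(\varphi)\le K\sup_H|\sqrt C\,D\varphi|_H^2$ on $\FC$. In particular, $\mathcal E_\mu$ satisfies neither a Poincar\'e nor a logarithmic Sobolev inequality.
\item[{\rm(iii)}] Put $\|\varphi\|_*^2:=\mathcal E_\nu(\varphi)+\|\varphi\|^2_{L^2(H,\nu)}$. There is no $K<\infty$ such that
$$
\Bigl|\int_H\psi\,N_0\varphi\,d\nu\Bigr|\le K\|\varphi\|_*\|\psi\|_*\quad\hbox{for all }\varphi,\psi\in\FC .
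$$
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\varphi\in\FC$, let $\varphi_n$ be uniformly bounded approximations of $f=\varphi$ given by Theorem \ref{t6.1}, and put $u_n:=\varphi-\varphi_n$.

(i) The sequence $u_n$ tends to $0$ in $L^2(H,\mu)$ and is $\mathcal E'$-Cauchy. By closability $\mathcal E'(u_n)\to0$. Since $\mathcal E'(\varphi_n)\to0$, we get $\mathcal E'(\varphi)=0$. On the other hand, $\mathcal E_\mu\ne0$: for $\phi\ne0$, its values at $\sin\langle\cdot,\phi\rangle$ and $\cos\langle\cdot,\phi\rangle$ add up to $q(\phi)/2>0$.

(ii) Such an inequality would give $\Var_\mu(f)=0$ for all $f\in L^2(H,\mu)$, but $\mu$ is not a point mass. A logarithmic Sobolev inequality implies a Poincar\'e inequality.

(iii) Take $\mu=\nu$ and suppose that $K$ exists. By \eqref{e1.3}, for all $n$ and $l$,
$$
\mathcal E_\nu(u_n)\le\Bigl|\int_Hu_nN_0u_l\,d\nu\Bigr|+K\|u_n-u_l\|_*\|u_n\|_* .
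$$
The integral tends to $0$ as $n\to\infty$, by dominated convergence. The sequence $u_n$ is $\|\cdot\|_*$-Cauchy. Hence $\mathcal E_\nu(\varphi)=\lim_n\mathcal E_\nu(u_n)=0$ for every $\varphi$, which contradicts $\mathcal E_\nu\ne0$.
\end{proof}

\begin{Remark}\label{r6.3}
{\em The condition $d\ge2$ cannot be dropped from Theorem \ref{t6.1}. Let $d=1$ and $C=(-\Delta)^{-\gamma}$ with $1/2<\gamma\le1$, which is the case in which \cite{BBDR06} discusses the strong Feller property. Then $|C^{-1/2}x|_H\lesssim|x|_{L^2}$, so that
$$
|\varphi(x)-\varphi(y)|\lesssim|x-y|_{L^2}\,\sup_H|\sqrt C\,D\varphi|_H .
$$
Therefore the inequality in Corollary \ref{c6.2}(ii) does hold for $\nu$. We do not know whether $\mathcal E_\nu$ is closable when $d=1$. The results of \S\S2--5 hold in every dimension.}
\end{Remark}

\vskip .3in
\centerline{{\large Appendix. Decay of the excess}}
\vskip .2in

Let $\Theta(u):=u^2+|u|^p$ and $Q_\rho:=Q_\rho(0,0)$.

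\begin{LemmaA}
Assume $(H1)$ and let $\mathcal I\subset\R\setminus\{0\}$ be a compact interval. There is $K_0$ such that for every $\vartheta\in(0,1/2)$ there is $E_0>0$ with the following property. Let $0<E\le E_0$ and $c\in\mathcal I$, and let $u\in L^p(Q_1)$ satisfy
$$
\partial_t(u-y)=\Delta(\Psi(u)-f)\ \hbox{ in }\mathcal D'(Q_1),\qquad|y|+|f|\le E,\qquad\fint_{Q_1}\Theta(u-c)\le E .
$$
Then there is $c'$ with $|c'-c|\le K_0E^{1/2}$ and $\fint_{Q_\vartheta}\Theta(u-c')\le K_0\vartheta^2E$.
\end{LemmaA}

\begin{proof}
Consider any sequence of data $u_n,y_n,f_n,c_n,E_n$ as in the lemma, with $E_n\to0$. It suffices to show that the conclusion holds along a subsequence, with a constant $K_0$ that depends neither on the sequence nor on $\vartheta$. We may assume that $c_n\to c$. Put $a:=\Psi'(c)>0$ and
$$
w_n:=\frac{u_n-y_n-c_n}{\sqrt{E_n}},\qquad g_n:=\frac{\Psi(u_n)-\Psi(c_n)-f_n}{\sqrt{E_n}},
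$$
so that $\partial_tw_n=\Delta g_n$. Let $\theta:=\frac12-\frac1p=\frac1{p'}-\frac12>0$. Then $\limsup_n\fint_{Q_1}w_n^2\le1$, and $E_n^\theta w_n$ is bounded in $L^p(Q_1)$. By (H1),
$$
|\Psi(c_n+v)-\Psi(c_n)-\Psi'(c_n)v|^{p'}\lesssim\Theta(v),\qquad v\in\R .
$$
Hence
$$
g_n=\Psi'(c_n)w_n+E_n^\theta R_n\quad\hbox{with $R_n$ bounded in $L^{p'}(Q_1)$.}\eqno{\rm(A.1)}
$$
Along a subsequence, $w_n$ converges weakly in $L^2(Q_1)$ to a solution $h$ of $\partial_th=a\Delta h$. By the interior estimates for the heat equation, $|h|+|\nabla h|+|\partial_th|\le K_1$ on $Q_{3/4}$, where $K_1$ depends only on $d$, $\Psi$ and $\mathcal I$.

Put $Z_n:=w_n-h$, so that $\partial_tZ_n=\Delta(g_n-ah)$. Take a smooth $\chi$, supported in $(-9/16,0]\times B_{3/4}$ and equal to $1$ on $Q_{1/2}$. Then $\chi Z_n\to0$ weakly in $L^2(Q_1)$, and $E_n^\theta\chi Z_n\to0$ weakly in $L^p(Q_1)$. Their time derivatives are bounded in $L^{p'}(-1,0;W^{-2,p'}(B_1))$. By the Aubin--Lions lemma \cite[Corollary 4]{Si87}, these sequences converge strongly in $L^2(-1,0;H^{-1}(B_1))$ and in $L^p(-1,0;W^{-1,p}(B_1))$, respectively. With the notation of \eqref{e2.2} for the ball $B_1$, it follows that
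$$
\Lambda(\chi Z_n)\to0,\ \ \mathcal R_\chi Z_n\to0\ \hbox{ in }L^2(Q_1),\qquad E_n^\theta\,\mathcal R_\chi Z_n\to0\ \hbox{ in }L^p(Q_1).
$$
The chain rule for $|\chi Z_n|^2_{H^{-1}(B_1)}$ and \eqref{e2.2} give
$$
\int_{Q_1}\chi^2(g_n-ah)Z_n\le\int_{Q_1}(g_n-ah)\,\mathcal R_\chi Z_n+\int_{Q_1}(\partial_t\chi)\,Z_n\,\Lambda(\chi Z_n).\eqno{\rm(A.2)}
$$
By (A.1), the right-hand side tends to $0$.

Let $v_n:=c_n+y_n+\sqrt{E_n}\,h$. Uniformly on the support of $\chi$ we have $v_n\to c\ne0$ and
$$
\sqrt{E_n}\,Z_n=u_n-v_n,\qquad\sqrt{E_n}\,(g_n-ah)=\Psi(u_n)-\Psi(v_n)+o(\sqrt{E_n}).
$$
Since $v_n$ stays away from $0$, \eqref{e2.1} gives $(\Psi(u_n)-\Psi(v_n))(u_n-v_n)\gtrsim\Theta(u_n-v_n)$ there. So (A.2) implies
$$
\int_{Q_{1/2}}\Theta(u_n-v_n)=o(E_n).
$$
Finally, put $c_n':=c_n+\sqrt{E_n}\,h(0,0)$. Then $|c_n'-c_n|\le K_1\sqrt{E_n}$, and $|v_n-c_n'|\le E_n+2K_1\vartheta\sqrt{E_n}$ on $Q_\vartheta$. Therefore
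$$
\fint_{Q_\vartheta}\Theta(u_n-c_n')\le2^{p+1}K_1^2\vartheta^2E_n+o(E_n).
$$
For large $n$ the conclusion holds with $K_0:=K_1+2^{p+2}K_1^2$.
\end{proof}

\end{document}
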